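\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On genus $3$ curves with complex multiplication\\ and good reduction everywhere}
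\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habegger and Pazuki \cite{HP} asked whether the genus $3$ curves over $\Qb$ with complex multiplication and good reduction everywhere are finite in number, or at least not Zariski dense in moduli. We give explicit period matrices of such curves and show that they are dense, even for the complex topology. The Jacobians that we construct are not simple.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth, projective, connected curve of genus $g\geq 1$ over $\Qb\subset\C$. Suppose that $C$ has complex multiplication (CM), \textit{i.e.} that $\End(\Jac(C))\otimes\Q$ contains a commutative semisimple algebra of dimension $2g$. By Serre and Tate \cite{ST}, $\Jac(C)$ then has \emph{good reduction everywhere}, by which we mean that some model over a number field has good reduction at all finite places. The curve itself need not have this property, since it may specialize to a tree of curves of smaller genus. For a given $g$, are there infinitely many CM curves with good reduction everywhere?

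The answer is of course yes for $g=1$. For $g=2$ and a simple Jacobian, Goren and Lauter \cite{GL} bounded the primes of bad reduction in terms of the CM field. Habegger and Pazuki \cite[Th.~1.1]{HP} showed that such primes are hard to avoid: given a real quadratic field $F$, only finitely many genus $2$ curves have good reduction everywhere and CM by the maximal order of a cyclic quartic field containing $F$. Their result was made explicit in \cite{FLL}.

For $g=3$ and a simple Jacobian, the primes of bad reduction have also been bounded (see \cite{BCL} and \cite{KLL}) and determined in examples (see \cite{LLLR} and \cite{IKL}). There are isolated CM curves with good reduction everywhere, such as the Klein quartic (see \cite{Elkies}), but we know of no infinite set of them in the literature. In the introduction of \cite{HP}, the authors ask ``whether the set of CM points that come from genus $3$ curves with good reduction everywhere is Zariski non-dense in $\mathcal{A}_3$ or perhaps even finite''. Here $\mathcal A_3$ is the moduli space of principally polarized abelian threefolds. We write $\mathcal M_3$ for that of genus $3$ curves.

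We show that both parts of this question have a negative answer. Our curves are given by their period matrices.

\begin{theorem}\label{th:main}
Let $N$ be a positive integer with at least two distinct prime factors, and let $B$ be a symmetric $3\times 3$ integer matrix whose characteristic polynomial is irreducible modulo each prime factor of $N$. Let $k$ be an imaginary quadratic field in which all primes $p<N^3$ split. Then for every $\tau\in k$ with $\operatorname{Im}\tau>0$,
$$\Omega=\frac{\tau I_3+B}{N}$$
is a period matrix of a genus $3$ curve $C$ over $\Qb$ with good reduction everywhere. Its Jacobian is isogenous to $E^3$, where $E=\C/(\Z+\tau\Z)$.
\end{theorem}

\begin{corollary}\label{cor:dense}
The curves of Theorem \ref{th:main} are dense in $\mathcal M_3(\C)$, and their Jacobians are dense in $\mathcal A_3(\C)$, for the complex topology. In particular, CM curves with good reduction everywhere give a Zariski dense subset of $\mathcal A_3$.
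\end{corollary}

\begin{remark}\label{rem:example}
The hypotheses are easy to meet. The matrix
$$B_0=\begin{bmatrix}0&1&0\\1&0&1\\0&1&-1\end{bmatrix}$$
has characteristic polynomial $x^3+x^2-2x-1$, which has no root modulo $2$ or $3$. One can therefore take $N=6^n$ with $n\geq1$ and any symmetric $B\equiv B_0 \pmod 6$. The condition on $k$ is a congruence condition on its discriminant. It holds for $k=\Q(\sqrt{1-4\Pi})$, where $\Pi$ is the product of the primes $p<N^3$.
\end{remark}

\begin{remark}
The curves of Theorem \ref{th:main} also have CM in the narrower sense which requires a CM \emph{field} of degree $6$. Indeed $\End(\Jac(C))\otimes\Q=M_3(k)$ contains the compositum $Fk$ for every totally real cubic field $F$. For $F=\Q(B)$, the field $k(B)\subset M_3(k)$ is stable under the Rosati involution.
\end{remark}

We prove two complements, both to be compared with the finiteness theorem in genus $2$. The first one shows that finiteness still fails if one fixes the real subfield and asks for a maximal order. The fields $Fk$ below are cyclic as soon as $F$ is.

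\begin{theorem}\label{th:max}
Let $F$ be a totally real cubic field. Let $k$ be an imaginary quadratic field in which $2$ splits and whose discriminant is prime to that of $F$. Then there is a genus $3$ curve $C$ over $\Qb$ with good reduction everywhere such that $\End(\Jac(C))$ is a maximal order of $M_3(k)$ containing the ring of integers of $Fk$.
\end{theorem}

The second one shows that every simple CM surface occurs, up to isogeny, as the Prym variety of infinitely many genus $3$ covers of elliptic curves with CM and good reduction everywhere.

\begin{theorem}\label{th:prym}
Let $A$ be a simple abelian surface with CM over $\Qb$. There is a finite set of primes $S$ with the following property. If $E$ is an elliptic curve with CM by an order of a field in which all primes of $S$ split, then $E\times A$ is isogenous to the Jacobian of a genus $3$ curve with good reduction everywhere.
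\end{theorem}

\begin{remark}
Our method needs an elliptic factor. We do not know whether infinitely many genus $3$ curves with good reduction everywhere have a \emph{simple} CM Jacobian.
\end{remark}

The three theorems are proved in the same way. We build a principally polarized threefold $J$ by gluing the factors of a product along torsion points, as Frey and Kani \cite{FK} do in genus $2$ and Howe, Lepr\'evost and Poonen \cite{HLP} in genus $3$. The reduction of the curve is then read off from the special fibres of $J$. At a place of bad reduction an elliptic curve $E'$ splits off, and this gives homomorphisms of known degree from $E'$ to the factors. In genus $2$, this is the mechanism behind Kani's reducibility criterion \cite{Kani}. The idea of bounding a bad prime by means of small elements of a quaternion algebra is that of \cite{GL}. Our task is to choose the gluing so that the bound does not depend on $\tau$.

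In the case of Theorem \ref{th:main}, we get three homomorphisms $E'\to E$ whose degrees add up to $N$. The hypothesis on $B$ forces them to be linearly independent. As in the work of Gross and Keating \cite{GK}, this can only happen when $E$ is supersingular in a characteristic $p<N^3$, which is what the hypothesis on $k$ excludes. At a prime dividing $N$ part of the gluing is lost, and the second prime factor of $N$ is there to keep the special fibre indecomposable.

\section{From bad reduction to homomorphisms of small degree}\label{sec:red}

Let us first work over an algebraically closed field $\kappa$. We view a polarization of an abelian variety $Y$ as a homomorphism $\mu:Y\to Y^\vee$, and we put $u^*\mu=u^\vee\mu u$ for a homomorphism $u$ with target $Y$. We denote by $\lambda_E$ the principal polarization of an elliptic curve $E$. If $E'$ is an elliptic curve and $u\in\Hom(E',Y)$, we define the integer $\deg_\mu u$ by
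$$u^*\mu=(\deg_\mu u)\,\lambda_{E'}.$$
It is a positive definite quadratic form in $u$. It is additive in $\mu$, and additive with respect to products of polarized varieties. For $(Y,\mu)=(E,\lambda_E)$ it is the usual degree, with $\deg 0=0$.

A principally polarized abelian variety $(J,\Theta)$ is \emph{decomposable} if it is the product of two principally polarized abelian varieties of positive dimension. Equivalently, $\End(J)$ contains an idempotent other than $0$ and $1$ which is fixed by the Rosati involution. In dimension $3$, one of the two factors is an elliptic curve.

Our threefolds will be obtained as quotients. Recall from \cite[\S 23]{Mumford} that if the degree of $\mu$ is invertible in $\kappa$ and $H\subset\ker\mu$ is maximal isotropic for the commutator pairing, then $J=Y/H$ has a unique principal polarization $\Theta$ whose pull-back to $Y$ is $\mu$.

More generally, let $\pi:Y\to J$ be any isogeny of abelian threefolds such that $\pi^*\Theta=\mu$ with $\Theta$ principal. Assume that $\ker\pi$ is killed by $N$, so that there is an isogeny $\psi:J\to Y$ with $\psi\pi=[N]$ and $\pi\psi=[N]$. If $(J,\Theta)$ is decomposable, let $i:E'\to J$ be the inclusion of an elliptic factor and put $u=\psi i$. Then $\pi u=Ni$, hence $\deg_\mu u=N^2\deg_\Theta i=N^2$. This proves the following.

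\begin{lemma}\label{lem:hom}
If $(J,\Theta)$ is decomposable, there are an elliptic curve $E'$ and a homomorphism $u:E'\to Y$ such that $\deg_\mu u=N^2$ and $u(E'[N])\subset\ker\pi$.
\end{lemma}

When $Y=E^3$ and $\mu$ is $N$ times the product polarization, we write $u=(u_1,u_2,u_3)$ and the first condition becomes
\begin{equation}\label{eq:sum}
\deg u_1+\deg u_2+\deg u_3=N.
\end{equation}

Let us now go back to $\Qb$. By a place $v$ we always mean a finite place of $\Qb$, and $p$ is its residue characteristic. If $Y$ has good reduction everywhere, we denote by $Y_v$ its reduction, an abelian variety over $\overline{\F}_p$. Homomorphisms and polarizations reduce as well. Reduction is injective on homomorphisms, preserves the degree of isogenies and is bijective on torsion points of order prime to $p$. In particular, if $\pi:Y\to J$ is an isogeny whose kernel $H$ is killed by $N$, then $\ker\pi_v$ is killed by $N$ and its prime-to-$p$ part is the reduction of the prime-to-$p$ part of $H$. We will also use Deuring's criterion \cite[Ch.~13, \S 4]{Lang}: if $E$ has CM by an order of $k$ and $p$ splits in $k$, then $E_v$ is ordinary and $\End(E_v)\otimes\Q=k$.

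The link with curves is the following standard fact.

\begin{proposition}\label{prop:crit}
Let $(J,\Theta)$ be a principally polarized abelian threefold over $\Qb$ with good reduction everywhere. If $(J_v,\Theta_v)$ is indecomposable for all $v$, then $(J,\Theta)$ is the Jacobian of a genus $3$ curve with good reduction everywhere.
\end{proposition}

\begin{proof}
Since idempotents reduce, $(J,\Theta)$ is indecomposable. By Oort and Ueno \cite{OU}, it is therefore the Jacobian of a smooth curve $C$. Let $\mathcal C$ be a stable model of $C$ over the ring of integers of a large enough number field \cite{DM}. Then $\Pic^0(\mathcal C)$ is the identity component of the N\'eron model of $J$ \cite[9.7/2]{BLR}, so it is an abelian scheme. It follows that the dual graph of each geometric fibre $\mathcal C_v$ is a tree \cite[9.2/8]{BLR}, and $(J_v,\Theta_v)$ is the product of the polarized Jacobians of the components of $\mathcal C_v$. If $\mathcal C_v$ were singular, this tree would have at least two leaves. They have positive genus by stability, so $(J_v,\Theta_v)$ would be decomposable.
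\end{proof}

\section{The Jacobian as a quotient of a cube}\label{sec:cube}

Let $E$ be an elliptic curve over an algebraically closed field $\kappa$, let $M>1$ be an integer invertible in $\kappa$ and let $(P,Q)$ be a basis of $E[M]$. For $x\in(\Z/M\Z)^3$ we write $xP$ for the point $(x_1P,x_2P,x_3P)$ of $E^3$. To a symmetric integer matrix $B$ we attach the subgroup
$$H_B(P,Q)=\{\,xP+(Bx)Q \;:\; x\in(\Z/M\Z)^3\,\}\subset E^3[M].$$
It has order $M^3$. The Weil pairing of the elements given by $x$ and $y$ is $e_M(P,Q)^{x\cdot By-Bx\cdot y}=1$, so this subgroup is maximal isotropic. Hence $M$ times the product polarization descends to a principal polarization of $E^3/H_B(P,Q)$. The next proposition is the main step.

\begin{proposition}\label{prop:key}
Assume that the characteristic polynomial of $B$ is irreducible modulo each prime factor of $M$. If $E^3/H_B(P,Q)$ is decomposable, then $\kappa$ has positive characteristic $p<M^3$ and $E$ is supersingular.
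\end{proposition}

\begin{proof}
By Lemma \ref{lem:hom} and \eqref{eq:sum}, there are homomorphisms $u_1,u_2,u_3:E'\to E$ whose degrees add up to $M$ and such that, for each $t\in E'[M]$,
\begin{equation}\label{eq:graph}
u(t)=xP+(Bx)Q\quad\text{for some } x=x(t)\in(\Z/M\Z)^3.
\end{equation}

We claim that the $u_i$ are linearly independent over $\Z$. Otherwise, as $\Hom(E',E)$ is torsion-free, there is a primitive vector $c\in\Z^3$ with $\sum c_iu_i=0$. By \eqref{eq:graph} and the symmetry of $B$, every $x=x(t)$ then satisfies
$$c\cdot x=0,\qquad (Bc)\cdot x=0.$$
The matrix $B$ has no eigenvector modulo a prime $\ell\mid M$, so $c$ and $Bc$ are independent modulo each such $\ell$. These two linear forms thus define a surjection $(\Z/M\Z)^3\to(\Z/M\Z)^2$, whose kernel has $M$ elements. Therefore $u(E'[M])$ has at most $M$ elements, and $u$ kills a subgroup of $E'[M]$ of order $n\geq M$. Each $\deg u_i$ is a multiple of $n$. Since the degrees add up to $M$, exactly one of the $u_i$ is nonzero, say $u_j$, and it has degree $M$.

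Now \eqref{eq:graph} gives $x_i=(Bx)_i=0$ for the two indices $i\neq j$, hence $B_{ij}x_j=0$ for these indices. The $j$-th basis vector is not an eigenvector of $B$ modulo any $\ell\mid M$, so these two entries $B_{ij}$ generate the unit ideal of $\Z/M\Z$. Thus $x(t)=0$ for all $t$. This means that $u_j$ kills $E'[M]$, so that $M^2$ divides $\deg u_j=M$. This is absurd, and the claim follows.

Consequently $\Hom(E',E)$ has rank at least $3$, so $\kappa$ has positive characteristic $p$ and $E$ is supersingular. The degree form on $\Hom(E',E)\otimes\Q$ is then similar to the norm form of the quaternion algebra $\End(E)\otimes\Q$. This algebra is ramified at $p$, so the ternary form $z\mapsto\deg(\sum z_iu_i)$ is anisotropic over $\Q_p$. Let $T$ be its Gram matrix, with entries $\deg(u_i+u_j)-\deg u_i-\deg u_j$. For odd $p$, a unimodular ternary form over $\Z_p$ is isotropic. Hence $p=2$ or $p$ divides $\det T$. On the other hand $T$ is positive definite, and Hadamard's inequality gives
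$$0<\det T\leq 8\deg u_1\deg u_2\deg u_3\leq 8\,(M/3)^3<M^3.$$
In both cases $p<M^3$.
\end{proof}

Let now $N$, $B$, $k$, $\tau$ and $E$ be as in Theorem \ref{th:main}, and put $P=\tau/N$, $Q=1/N$ and $H=H_B(P,Q)$. The inverse image of $H$ in $\C^3$ is the lattice $\Z^3+\Omega\Z^3$. The hermitian form of $N$ times the product polarization is $(N/\operatorname{Im}\tau)I_3=(\operatorname{Im}\Omega)^{-1}$. Hence $\Omega$ is a period matrix of the principally polarized threefold $J=E^3/H$. As $E$ has CM, $J$ is defined over $\Qb$ and has good reduction everywhere. Let $\pi:E^3\to J$ be the quotient map.

\begin{lemma}\label{lem:allv}
The reduction $J_v$ is indecomposable for every place $v$.
\end{lemma}

\begin{proof}
If $p\nmid N$, then $J_v=E_v^3/H_B(P_v,Q_v)$. Either $p\geq N^3$, or $p$ splits in $k$ and $E_v$ is ordinary. In both cases we conclude by Proposition \ref{prop:key}.

If $p\mid N$, write $N=qM$ with $q$ a power of $p$ and $p\nmid M$. By hypothesis $M>1$ and $E_v$ is ordinary. Let us check that reduction is injective on $H$. It is enough to do so on the $p$-torsion of $H$, which is $H_B(P',Q')$ for the basis $(P',Q')=\frac Np(P,Q)$ of $E[p]$. The kernel of reduction on $E[p]$ is a line, generated by $aP'+bQ'$ say. If $xP'+(Bx)Q'$ reduces to zero, then $x=ay$ and $Bx=by$ for some $y\in\F_p^3$. Since $B$ has no eigenvector modulo $p$, this forces $x=0$.

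The isogeny $\pi_v$ has degree $\#H$, so its kernel is \'etale and equal to the reduction of $H$. Its $p$-primary part has $q^3$ elements. It is contained in $D^3$, where $D=E_v[q](\overline{\F}_p)$ has order $q$, so it is equal to $D^3$. Let $\rho:E_v\to E_1=E_v/D$ be the quotient map. We can then write $\pi_v=\pi_1\circ(\rho\times\rho\times\rho)$, where $\pi_1:E_1^3\to J_v$ has kernel $H_B(P_1,Q_1)$ for the basis $(P_1,Q_1)=(\rho(qP_v),\rho(qQ_v))$ of $E_1[M]$. As $\rho^*\lambda_{E_1}=q\lambda_{E_v}$, the pull-back of the polarization of $J_v$ by $\pi_1$ is $M$ times the product polarization. Since $E_1$ is ordinary, Proposition \ref{prop:key} shows again that $J_v$ is indecomposable.
\end{proof}

Together with Proposition \ref{prop:crit}, this proves Theorem \ref{th:main}. Note that if $N$ were a power of $p$, the same computation would give $J_v\simeq E_1^3$ with the product polarization, so the hypothesis on $N$ cannot be dropped.

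\medskip

We turn to density. Let $\HH_3$ be the Siegel upper half-space and let $\Gamma=\Sp_6(\Z)$, so that $\mathcal A_3(\C)=\Gamma\backslash\HH_3$. The following lemma is a weak form of the equidistribution of expanding horospheres. We include its proof, which is Margulis' thickening argument (see \cite{EM}).

\begin{lemma}\label{lem:horo}
The matrices $X+iyI_3$, with $X$ real symmetric and $y>0$, have dense image in $\Gamma\backslash\HH_3$.
\end{lemma}

\begin{proof}
In $G=\Sp_6(\R)$, put
$$n_X=\begin{bmatrix}I_3&X\\0&I_3\end{bmatrix},\qquad a_y=\begin{bmatrix}y^{1/2}I_3&0\\0&y^{-1/2}I_3\end{bmatrix}.$$
The element $n_Xa_y$ sends $iI_3$ to $X+iyI_3$. It is therefore enough to show that every nonempty open set $O\subset G$ with $\Gamma O=O$ contains some $n_Xa_y$. Choose $g\in O$ and an open neighbourhood $V$ of $1$ such that $gVV^{-1}\subset O$.

Let $U$ be the group of the $n_X$ and let $G^-\subset G$ be the group of block lower triangular matrices. The product map $U\times G^-\to G$ is an open embedding. On $G^-$, the map $w\mapsto a_y^{-1}wa_y$ fixes the diagonal blocks and multiplies the lower left block by $y$. Hence there is an open neighbourhood $W$ of $1$ in $G^-$ such that $a_y^{-1}Wa_y\subset V$ for all $y\leq1$.

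By the Howe--Moore theorem \cite[Th.~2.2.20]{Zimmer}, the action of $G$ on the finite volume space $\Gamma\backslash G$ is mixing. As $UW$ is open, for $y$ small enough there are $X$ and $w\in W$ such that $n_Xwa_y\in\Gamma gV$. Then
$$n_Xa_y=(n_Xwa_y)(a_y^{-1}wa_y)^{-1}\in\Gamma gVV^{-1}\subset O,$$
as required.
\end{proof}

Let $\Sigma\subset\HH_3$ be the closure of the set of matrices $\Omega$ of Theorem \ref{th:main}. Take $N=6^n$ and $k$ as in Remark \ref{rem:example}. Since $k$ is dense in $\C$, the set $\Sigma$ contains $iyI_3+B/N$ for all $y>0$ and all symmetric $B\equiv B_0\pmod 6$. Every real symmetric matrix is entrywise within $6/N$ of such a matrix $B/N$. Letting $n$ grow, we find that $\Sigma$ contains all the matrices $X+iyI_3$. By Lemma \ref{lem:horo}, our Jacobians are dense in $\mathcal A_3(\C)$. Finally, the Torelli map $\mathcal M_3\to\mathcal A_3$ is an injective morphism between irreducible normal complex varieties of the same dimension, hence an open immersion. This proves Corollary \ref{cor:dense}.

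\medskip

To obtain maximal orders we need a subgroup which is stable under $\OO_k$, and we use one of the subgroups of $E^3[2]$ considered in \cite[\S 4]{HLP}. Let $F$ and $k$ be as in Theorem \ref{th:max}, let $E=\C/\OO_k$ and write $2\OO_k=\pp\bar\pp$. Let $P$ and $Q$ be the generators of $E[\pp]$ and $E[\bar\pp]$, and put
$$H=\{\,xP+yQ\;:\;x,y\in\F_2^3,\ x_1+x_2+x_3=0,\ y_1=y_2=y_3\,\}.$$
This is an isotropic subgroup of order $8$ of $E^3[2]$, so twice the product polarization descends to a principal polarization of $J=E^3/H$. Moreover $H$ is an $\OO_k$-submodule. Hence $J=\C^3/\Lambda$ for an $\OO_k$-lattice $\Lambda\subset k^3$, and $\End(J)=\End_{\OO_k}(\Lambda)$ is a maximal order of $M_3(k)$.

\begin{lemma}\label{lem:two}
The threefold $J$ and all its reductions are indecomposable.
\end{lemma}

\begin{proof}
Consider first $J$ itself or a reduction with $p\neq2$, and drop the index $v$. If it is decomposable, Lemma \ref{lem:hom} gives $u=(u_1,u_2,u_3)$ with $\sum\deg u_i=2$ and $u(E'[2])\subset H$. One of the $u_i$ is zero, and by symmetry we may assume that $u_3=0$. The only nonzero element of $H$ with last coordinate zero is $(P,P,0)$. Thus $u_1$ and $u_2$ agree on $E'[2]$, and neither is injective. So neither has degree $1$, one of them is zero, and the other one has degree $2$ and kills $E'[2]$. This is impossible.

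If $p=2$, then $E_v$ is ordinary and $\End(J_v)$ is an order of $M_3(k)$. It contains the maximal order $\End(J)$, so the two are equal. A symmetric idempotent of $\End(J_v)$ therefore comes from one of $\End(J)$, and is $0$ or $1$ by the first case.
\end{proof}

By Proposition \ref{prop:crit}, $J$ is the Jacobian of a curve $C$ with good reduction everywhere. It remains to embed $\OO_K$ in $\End_{\OO_k}(\Lambda)$, where $K=Fk$. The discriminants being coprime, $\OO_K=\OO_F\otimes\OO_k$ is free over $\OO_k$. Hence an ideal $\mathfrak A$ of $\OO_K$ is a projective $\OO_k$-module of rank $3$ whose Steinitz class is the class of $N_{K/k}(\mathfrak A)$. The cubic extension $K/k$ is ramified, since its discriminant is generated by that of $F$. By class field theory, the norm map between the class groups is then surjective. So $\Lambda$ is isomorphic to some $\mathfrak A$ as an $\OO_k$-module, which gives the embedding and proves Theorem \ref{th:max}.

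\begin{remark}
These last curves belong to a classical family. The signed permutations of the three factors preserve $H$, so the automorphism group of the polarized threefold $J$ contains $S_4\times\{\pm1\}$. The only hyperelliptic curve with this property is $y^2=x^8+14x^4+1$. It does not have CM, as it covers an elliptic curve with $j=35152/9$. By Torelli's theorem and the classification of automorphism groups of quartics \cite[\S 6.5]{Dolgachev}, $C$ thus has an equation
$$x^4+y^4+z^4=(t+1)(x^2y^2+y^2z^2+z^2x^2).$$
Auer and Top \cite{AT} used this family to find curves with many points over finite fields.
\end{remark}

\section{A simple surface as a Prym variety}\label{sec:prym}

Let $A$ be as in Theorem \ref{th:prym}. After an isogeny, we may assume that $A$ has a principal polarization $\lambda$. The algebra $\End(A)\otimes\Q$ is a quartic CM field on which the Rosati involution is complex conjugation. Let $F_0$ be its real quadratic subfield and choose an integer $f\geq1$ such that $R=\Z+f\OO_{F_0}$ is contained in $\End(A)$. For every totally positive $\beta\in R$, the map $\lambda\beta$ is a polarization \cite[\S 21]{Mumford}. We first look for one with respect to which no reduction of $A$ contains an elliptic curve of small degree.

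Let $\varepsilon>1$ be a totally positive unit of $R$. By the prime ideal theorem for ray classes, for every large integer $r$ there are five distinct primes $\ell_1,\dots,\ell_5\in[r,2r]$ which are norms of totally positive elements $\alpha_1,\dots,\alpha_5$ of $1+f\OO_{F_0}$. We fix such an $r$ with $r>16\varepsilon$ and put $N=\ell_1\cdots\ell_5$. Multiplying $\alpha_1\cdots\alpha_5$ by a power of $\varepsilon$, we get a totally positive $\alpha\in R$ of norm $N$ whose two conjugates have ratio in $[\varepsilon^{-1},\varepsilon]$. Both conjugates are then at least $\sqrt{r^5/\varepsilon}>4r^2$.

Let $\nu=\lambda\alpha$. Each $\alpha_i$ has degree $\ell_i^2$ and divides $\ell_i$ in $R$, so $\ker\nu\simeq(\Z/N\Z)^2$. Moreover $\nu-4r^2\lambda=\lambda(\alpha-4r^2)$ is a polarization, and so are its reductions. We have thus obtained the following.

\begin{lemma}\label{lem:deep}
For every place $v$ and every nonzero homomorphism $w$ from an elliptic curve to $A_v$, one has $\deg_\nu w>4r^2\deg_\lambda w\geq 4r^2$.
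\end{lemma}

Elliptic curves of larger, but bounded, degree can only occur in finitely many reductions. To see this, let $\mathcal X$ be a polarized abelian scheme over the ring of integers of a number field $L\subset\Qb$ which is a model of $(A,\nu)$. The smooth, geometrically connected genus $1$ curves of degree at most $N^2$ with respect to $\nu$ in the fibres of $\mathcal X$ are parametrized by an open subscheme of a finite union of Hilbert schemes. This is a scheme of finite type over $\OO_L$. Its generic fibre is empty because $A$ is simple. By Chevalley's theorem, its image in $\Spec\OO_L$ is a finite set $Z$ of closed points.

We can now define $S$. It consists of the residue characteristics of the points of $Z$ and, for each field $\End(E')\otimes\Q$ with $E'$ an ordinary elliptic factor of a geometric fibre of $\mathcal X$ over $Z$, of one prime which is inert in this field. There are finitely many such fields, so $S$ is finite.

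Let $E$ have CM by an order of a field $k$ in which all primes of $S$ split. We equip $Y=E\times A$ with the polarization $\mu=N\lambda_E\times\nu$. Both $E[N]$ and $\ker\nu$ are free $\Z/N\Z$-modules of rank $2$ with a perfect alternating pairing, so there is an anti-isometry between them. Its graph $H$ is maximal isotropic in $\ker\mu$. Hence $J=Y/H$ is principally polarized, and it has good reduction everywhere.

Suppose that $J_v$ is decomposable for some $v$. Lemma \ref{lem:hom} gives homomorphisms $u_1:E'\to E_v$ and $u_2:E'\to A_v$ with
$$N\deg u_1+\deg_\nu u_2=N^2.$$
Let $M$ be the prime-to-$p$ part of $N$, so that $M>1$ and $N/M\leq2r$. The image of $E'[M]$ under $(u_1,u_2)$ lies in the reduction of $H[M]$, which is the graph of an isomorphism. So if one of $u_1$, $u_2$ is zero, the other one kills $E'[M]$ and is divisible by $M$. If $u_2=0$, then $M^2$ divides $\deg u_1=N$, whereas $N$ is squarefree. If $u_1=0$, then $u_2=Mw$ with $\deg_\nu w=(N/M)^2\leq4r^2$, which contradicts Lemma \ref{lem:deep}.

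Hence $u_1$ and $u_2$ are both nonzero. The image of $u_2$ is an elliptic curve of degree at most $N^2$ in $A_v$, so $v$ lies over a point of $Z$ and $p\in S$. Thus $p$ splits in $k$, and $E_v$ is ordinary with endomorphism algebra $k$. The same holds for the isogenous curve $u_2(E')\subset A_v$. By construction $S$ then contains a prime which is inert in $k$, a contradiction.

All the reductions of $J$ are therefore indecomposable. By Proposition \ref{prop:crit}, $J$ is the Jacobian of a genus $3$ curve with good reduction everywhere. Since $J$ is isogenous to $E\times A$, Theorem \ref{th:prym} is proved.

\end{document}
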